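\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\sh}{\mathbf{sh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\CPC}{\mathsf{CPC}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\BTW}{\mathsf{BTW}}
\newcommand{\ND}{\mathsf{ND}}

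\title{Largest dense subtoposes satisfying\\ an intermediate logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the intermediate logics $L$ such that every topos has a largest dense subtopos satisfying $L$; the case of De Morgan's law is Caramello's theorem on the De Morgan topology. For Grothendieck toposes they are exactly the logics axiomatized by formulae $\bigwedge_i(\alpha_i\imp\beta_i)\imp\beta$ in which $\alpha_i$, $\beta_i$, $\beta$ involve only $\wedge$, $\vee$ and $\neg$, and there are continuum many of them. For elementary toposes they are exactly the logics axiomatized by finitely many such formulae. No completeness hypothesis on $L$ is needed.
\end{abstract}

\section{The topology of a logic}\label{sec:top}

This section contains the statement of the classification and the construction of the topologies whose existence it asserts. Sections \ref{sec:glue} and \ref{sec:approx} develop the two methods which exclude all the other logics, and the proof is completed in section \ref{sec:appl}.

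We begin with some terminology. An \emph{intermediate logic} is a set of propositional formulae, closed under modus ponens and substitution, which contains intuitionistic logic $\IPC$ and is contained in classical logic $\CPC$. The logic axiomatized by De Morgan's law $\neg p\vee\neg\neg p$ is denoted by $\KC$. A Heyting algebra \emph{satisfies} $L$, or is an \emph{$L$-algebra}, if every formula of $L$ is identically $1$ in it. A topos satisfies $L$ if its subobject classifier $\Omega$ is an internal $L$-algebra, and a topological space $X$ satisfies $L$ if its frame of open sets $\Op(X)$ does. A subtopos $\sh_j(\E)$ of $\E$ is \emph{dense} if $j\leq\neg\neg$.

\begin{definition}
A \emph{$\neg$-formula} is a formula built from variables, $\top$ and $\bot$ by means of $\wedge$, $\vee$ and $\neg$. A \emph{$\neg$-Horn formula} is a formula
\begin{equation}\label{eq:horn}
\bigl((\alpha_1\imp\beta_1)\wedge\dots\wedge(\alpha_r\imp\beta_r)\bigr)\imp\beta\qquad(r\geq 0)
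\end{equation}
where $\alpha_i$, $\beta_i$ and $\beta$ are $\neg$-formulae. A \emph{$\neg$-Horn logic} is an intermediate logic axiomatized over $\IPC$ by $\neg$-Horn formulae.
\end{definition}

\begin{definition}
A \emph{$\neg$-homomorphism} of Heyting algebras is a map preserving $0$, $1$, $\wedge$, $\vee$ and $\neg$. A \emph{$\neg$-subalgebra} is a subset closed under these operations.
\end{definition}

A finite $\neg$-subalgebra of $H$ is a finite distributive lattice, and we always regard it as a Heyting algebra. Its negation is that of $H$, but its implication may be different.

Caramello proved that every elementary topos has a largest dense subtopos satisfying $\KC$ (Theorem 1.3 of \cite{DM}). In \cite{TIL} she attached to a wide class of logics a dense subtopos which contains every subtopos satisfying the logic, provided that the associated sheaf functor of the latter preserves the connectives occurring in the axioms. Sheafification for a dense topology preserves $\neg$ but in general not $\imp$, so this settles the existence of a largest dense subtopos when the axioms are $\neg$-formulae. Arrieta has studied the De Morgan case, and two infinitary variants of it, for locales \cite{Ar1,Ar2}, and Nakata has given sufficient conditions for the analogous problem concerning arithmetical axioms \cite{Na}. For propositional logics the complete answer is as follows.

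\begin{theorem}\label{thm:main}
Let $L$ be an intermediate logic.

\noindent\textup{(1)} Every elementary topos has a largest dense subtopos satisfying $L$ if and only if $L$ is axiomatized by finitely many $\neg$-Horn formulae.

\noindent\textup{(2)} The following conditions are equivalent:
\begin{itemize}
\item[\textup{(a)}] every Grothendieck topos has a largest dense subtopos satisfying $L$;
\item[\textup{(b)}] for every topological space $X$, any two dense subtoposes of $\Sh(X)$ satisfying $L$ are contained in a common subtopos satisfying $L$;
\item[\textup{(c)}] $L$ is a $\neg$-Horn logic;
\item[\textup{(d)}] every finite $\neg$-subalgebra of an $L$-algebra is an $L$-algebra.
\end{itemize}
\end{theorem}

The algebraic facts that we need are instances of familiar filtration and diagram arguments (compare \cite{BBI}). Recall that the regular elements of a Heyting algebra $H$, that is the fixed points of $\neg\neg$, form a Boolean algebra $H_{\neg\neg}$, and that $\neg\neg:H\to H_{\neg\neg}$ is a surjective Heyting homomorphism. For $u\in H$ the map $u\wedge(-):H\to\dn u$ is also a surjective Heyting homomorphism.

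\begin{lemma}\label{lem:basic}
\textup{(i)} Every finite subset of a Heyting algebra $H$ lies in a finite $\neg$-subalgebra. A formula refuted by a valuation in $H$ fails in every finite $\neg$-subalgebra which contains the values of its subformulae.

\noindent\textup{(ii)} Let $\Lambda$ be a $\neg$-Horn logic. A Heyting algebra which admits a jointly injective family of $\neg$-homomorphisms to $\Lambda$-algebras is a $\Lambda$-algebra.

\noindent\textup{(iii)} A $\neg$-Horn logic $\Lambda$ has the finite model property: every formula outside $\Lambda$ fails in a finite $\Lambda$-algebra.
\end{lemma}

\begin{proof}
(i) Given a finite $S\subseteq H$, let $B$ be the finite Boolean subalgebra of $H_{\neg\neg}$ generated by $\neg\neg S$, and let $A$ be the finite sublattice of $H$ generated by $S\cup B$. For $c\in A$ we have $\neg\neg c\in B$, whence $\neg c\in B$. So $A$ is a $\neg$-subalgebra. For the second assertion, note that if $a$, $b$ and $a\imp b$ lie in a sublattice then $a\imp b$ is also the implication in that sublattice.

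(ii) The formula \eqref{eq:horn} is valid in $H$ if and only if, for all $u\in H$ and all tuples $\vec a$ in $H$,
\begin{equation}\label{eq:quasi}
u\wedge\alpha_i(\vec a)\leq\beta_i(\vec a)\ \text{ for all } i\quad\text{implies}\quad u\leq\beta(\vec a).
\end{equation}
Jointly injective families of $\neg$-homomorphisms reflect this condition.

(iii) This follows from (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:diagram}
Let $\K$ be a class of Heyting algebras, not all trivial, closed under finite products and under the operations $H\mapsto\dn u$ for $u\in H$. Let $\Lambda(\K)$ be the logic axiomatized by the $\neg$-Horn formulae valid in $\K$. Then every finite $\Lambda(\K)$-algebra is isomorphic to a $\neg$-subalgebra of a member of $\K$.
\end{lemma}

\begin{proof}
Let $A$ be a finite $\Lambda(\K)$-algebra. Take a variable $p_c$ for each $c\in A$, and let $\delta$ be the conjunction of the formulae
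\[
p_0\Leftrightarrow\bot,\quad p_1\Leftrightarrow\top,\quad p_{c\wedge e}\Leftrightarrow p_c\wedge p_e,\quad p_{c\vee e}\Leftrightarrow p_c\vee p_e,\quad p_{\neg c}\Leftrightarrow\neg p_c .
\]
If $a\nleq b$, the $\neg$-Horn formula $(\delta\wedge(\top\imp p_a))\imp p_b$ fails in $A$. It is therefore refuted by a valuation $v$ in some $H\in\K$. Put $u=v(\delta\wedge p_a)$. Then $c\mapsto u\wedge v(p_c)$ is a $\neg$-homomorphism $A\to\dn u$ which sends $a$, but not $b$, to the top element. These finitely many maps give the required embedding into a product.
\end{proof}

\begin{corollary}\label{cor:cd}
Conditions \textup{(c)} and \textup{(d)} of Theorem \ref{thm:main} are equivalent.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:basic}(ii), (c) implies (d). Assume (d), and let $\K$ be the class of $L$-algebras. Then $\Lambda(\K)\subseteq L$, and every finite $\Lambda(\K)$-algebra satisfies $L$ by Lemma \ref{lem:diagram}. So $L=\Lambda(\K)$ by Lemma \ref{lem:basic}(iii).
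\end{proof}

\begin{remark}
The cofinal stable logics of \cite{BBI} obey a closure condition similar to (d), restricted to subdirectly irreducible algebras. That condition is strictly weaker. For instance it holds for G\"odel--Dummett logic, which is not $\neg$-Horn (see section \ref{sec:ex}).
\end{remark}

We can now prove the existence half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:exist}
Let $L$ be axiomatized by a set $S$ of $\neg$-Horn formulae and let $\E$ be an elementary topos. If $S$ is finite, or if $\E$ is a Grothendieck topos, there is a least topology $l\leq\neg\neg$ on $\E$ such that $\sh_l(\E)$ satisfies $L$.
\end{theorem}

\begin{proof}
Let $j\leq\neg\neg$ be a topology and let $\Omega_j\rightarrowtail\Omega$ be the subobject classifier of $\sh_j(\E)$. Meets and implications in $\Omega_j$ are those of $\Omega$, and $(jp\imp jq)=(p\imp jq)$. Since $j\bot=\bot$, the split epimorphism $j:\Omega\to\Omega_j$ is an internal $\neg$-homomorphism. Hence $\sh_j(\E)$ satisfies a formula $\chi$ of the form \eqref{eq:horn} if and only if the statement
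\[
C_\chi(j):\qquad\forall\vec p\in\Omega^n\ \Bigl(\bigwedge_i\bigl(\alpha_i(\vec p)\imp j\beta_i(\vec p)\bigr)\imp j\beta(\vec p)\Bigr)
\]
holds in $\E$.

Let $N\rightarrowtail\Omega^\Omega$ be the object of those $j$ which satisfy the axioms for a topology and $C_\chi(j)$ for all $\chi\in S$. It is an intersection of subobjects indexed by $S$, so it exists under either hypothesis. Define $l:\Omega\to\Omega$ by
\[
l(p)=(\forall j\in N)\,j(p).
\]
We reason in the internal logic. Clearly $l$ preserves $\top$ and $\wedge$, and $p\leq lp$. For $j\in N$ we have $llp\leq jlp\leq jjp=jp$, so $ll=l$. Thus $l$ is a topology. Let $\chi\in S$, and suppose that $\alpha_i(\vec p)\imp l\beta_i(\vec p)$ for all $i$. For each $j\in N$ we then have $\alpha_i(\vec p)\imp j\beta_i(\vec p)$ for all $i$, and therefore $j\beta(\vec p)$. Hence $l\beta(\vec p)$, and $C_\chi(l)$ holds.

Every topology $j\leq\neg\neg$ such that $\sh_j(\E)$ satisfies $L$ is a global element of $N$, so $l\leq j$. This applies to $j=\neg\neg$, because $L\subseteq\CPC$. So $l\leq\neg\neg$, and $\sh_l(\E)$ satisfies $L$ by the first paragraph.
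\end{proof}

For $L=\CPC$ and $L=\KC$ we recover the double-negation topology and the De Morgan topology respectively.

\section{The gluing method}\label{sec:glue}

We now draw an algebraic consequence from condition (b) of Theorem \ref{thm:main}. Suppose that $A$ is a finite $\neg$-subalgebra of a frame satisfying $L$. We shall glue two spaces satisfying $L$ along a common dense open part, in such a way that $A$ becomes a \emph{Heyting} subalgebra of the frame of the glued space. Condition (b) forces that space, and hence $A$, to satisfy $L$.

We use the following standard facts (see section 1 of \cite{DM} and section 2 of \cite{TIL}). The subtoposes of $\Sh(X)$ correspond to the quotient frames of $\Op(X)$. A subtopos is dense if and only if the quotient map sends only $0$ to $0$, and it satisfies $L$ if and only if the quotient frame does. A frame is \emph{spatial} if it is isomorphic to some $\Op(X)$. Finite frames are spatial, and spatial frames are closed under subframes, products and the operations $H\mapsto\dn u$.

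\begin{proposition}\label{prop:glue}
Suppose that $L$ fulfils condition \textup{(b)} of Theorem \ref{thm:main}. If $H$ is a spatial frame satisfying $L$, then every finite $\neg$-subalgebra $A$ of $H$ satisfies $L$.
\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample $(H,A)$ with $A$ of least cardinality. For $a\neq 1$ in $A$, the algebra $A\cap\dn a$ is a smaller $\neg$-subalgebra of $\dn a$, so it satisfies $L$. If $1=a\vee b$ with $a,b\neq 1$ in $A$, then $A$ is a Heyting subalgebra of the product of two such algebras, which is impossible. Hence $A$ has a largest element $s\neq 1$, and $A^\circ=A\setminus\{1\}$ is an $L$-algebra. We have $s\neq 0$, because the two-element algebra satisfies $L$. So $\neg s\leq s$, that is $\neg s=0$.

Let $d$ be the meet of all $c\in A$ with $\neg c=0$. Then $\neg d=0$ and $d\leq s$. Moreover $d\leq c\vee\neg c$ for all $c\in A$, so every element $c\leq d$ of $A$ has the complement $\neg c\wedge d$ in $\dn d$. Put
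\[
H'=\{u\in H\mid u\wedge d\in A\}.
\]
Since $A$ is finite, $H'$ is a subframe of $H$, and it contains $A$. For $u,w\in H'$ we have
\[
(u\imp w)\wedge d=(\neg(u\wedge d)\wedge d)\vee(w\wedge d)\in A .
\]
So $H'$ is a Heyting subalgebra of $H$ and satisfies $L$.

Define $g:A^\circ\to A$ by $g(s)=1$ and $g(v)=v$ for $v\neq s$. This map preserves finite meets, $g(v)\wedge s=v$ for $v\in A^\circ$, and $a\leq g(a\wedge s)$ for $a\in A$. The set
\[
K=\{(v,u)\in A^\circ\times H'\mid v\wedge d=u\wedge d\ \text{ and }\ u\leq g(v)\}
\]
is a subframe of $A^\circ\times H'$, so $K\cong\Op(X)$ for some space $X$.

The projection $K\to A^\circ$ is surjective, since $(v,v)\in K$. So is the projection $K\to H'$. Indeed, given $u\in H'$, put $c=u\wedge d$ and $v=s\wedge\neg\neg c$. Then $v\wedge d=\neg\neg c\wedge d=c$, and $u\leq\neg\neg u=\neg\neg c\leq g(v)$. Finally, since $\neg d=0$, for $(v,u)\in K$ we have $v=0$ if and only if $u=0$. The two projections therefore define dense subtoposes of $\Sh(X)$ satisfying $L$. As the projections are jointly injective, the only subtopos containing both is $\Sh(X)$ itself. By condition (b), $K$ satisfies $L$.

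Consider the lattice embedding $h:A\to K$ given by $h(a)=(a\wedge s,a)$. We claim that it preserves implication. Writing $\imp_A$ for the implication of $A$, we have to show that $(v,u)\wedge h(a)\leq h(b)$ entails $(v,u)\leq h(a\imp_A b)$. This is trivial if $a=1$. If $a\leq s$ then $g(v)\wedge a=v\wedge a\leq b$. Since $g(v)\in A$, it follows that $g(v)\leq a\imp_A b$. Both $v$ and $u$ lie below $g(v)$, so the claim holds. Thus $A$ is a Heyting subalgebra of $K$ and satisfies $L$, a contradiction.
\end{proof}

\section{The approximation method}\label{sec:approx}

Proposition \ref{prop:glue} only concerns the topological models of $L$, and we are not assuming that $L$ is determined by these. The purpose of this section is to prove the following theorem, which removes the difficulty.

\begin{theorem}\label{thm:rigid}
Let $\Lambda$ be a $\neg$-Horn logic and let $L$ be an intermediate logic strictly contained in $\Lambda$. Then some topological space satisfies $L$ but not $\Lambda$.
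\end{theorem}

The plan is to find an $L$-algebra whose dual space violates $\Lambda$ only at its root. The part above the root is then approximated by a topological space satisfying $\Lambda$, closely enough for the root to be put back as a limit point without violating $L$.

\subsection{Spectra and germs}

We use Esakia duality \cite{Es}, in the following form. The set $\Spec H$ of prime filters of a Heyting algebra $H$, ordered by inclusion, is a Stone space, and $H$ is identified with the lattice of its clopen upper sets. Implication is computed as in Kripke semantics: $x$ lies in $a\imp b$ if and only if $\up x\cap a\subseteq b$. The downward closure of a clopen set is clopen, and each point of a closed set lies below a maximal point of that set. The spectrum of $\dn u$ is the subspace $u$, and the quotient $H/x$ by a prime filter $x$ is the algebra of traces on $\up x$ of elements of $H$.

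Let $B^+$ denote the Heyting algebra obtained by adding to $B$ a new top element $\top$. An embedding of Heyting algebras $B\to B'$ induces an embedding $B^+\to B'^+$. If the former is elementary (in the sense of model theory), then $B^+$ and $B'^+$ satisfy the same formulae.

Suppose that $H_{\neg\neg}$ is finite, as is the case when $H$ is finitely generated. Let $u_k$ be the set of points of $\Spec H$ which lie outside at most $k$ regular elements. It is a finite join of finite meets of regular elements. So it is an element of $H$, and it does not change on passing to an elementary extension. We have $0=u_0\leq u_1\leq\dots$, and $u_k=1$ for large $k$. Let $Z_k$ be the set of maximal points of $u_k\setminus u_{k-1}$. Then:
\begin{itemize}
\item[(S1)] each point of $u_k\setminus u_{k-1}$ is below a point of $Z_k$ which lies in the same regular elements;
\item[(S2)] for $z\in Z_k$ we have $\up z\setminus u_{k-1}=\{z\}$, and hence
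\[
H/z\cong(\dn u_{k-1}/G_z)^+,\quad\text{where } G_z=\{c\leq u_{k-1}\mid \up z\cap u_{k-1}\subseteq c\}.
\]
\end{itemize}

The \emph{algebra of germs} at a point $y$ of a space $Y$ is the quotient of $\Op(Y)$ by the prime filter of open neighbourhoods of $y$. A space satisfies a logic if and only if all its algebras of germs do. Given a family $(F_z)_{z\in Z}$ of possibly improper filters of $\Op(Y)$, we may \emph{attach points along} them: a subset $w$ of the disjoint union $Y\sqcup Z$ is declared open if $w\cap Y$ is open and belongs to $F_z$ for every $z\in w\cap Z$. Then $Y$ is an open subspace, and the algebra of germs at $z$ is $(\Op(Y)/F_z)^+$. (Shehtman has used points attached in a similar way to separate topological from Kripke semantics; see \cite{Sh}.)

A non-Boolean Heyting algebra has a three-element subalgebra, of the form $\{0,c\vee\neg c,1\}$. So the three-element chain satisfies every intermediate logic other than $\CPC$.

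\begin{lemma}\label{lem:local}
Let $\Lambda\neq\CPC$ be a $\neg$-Horn logic and let $\mathcal P$ be a set of prime filters of a Heyting algebra $H$ which separates its elements. Suppose that each $x\in\mathcal P$ is contained in a prime filter $x'$ which contains the same regular elements as $x$ and is such that $H/x'$ satisfies $\Lambda$. Then $H$ satisfies $\Lambda$.
\end{lemma}

\begin{proof}
Fix $x\in\mathcal P$ and put $B=H/x'$. We first show that $B^+$ satisfies $\Lambda$. By Lemma \ref{lem:basic}(i) it is enough to consider $A^+$, where $A$ is a finite $\neg$-subalgebra of $B$. Since $x'$ is prime, $A$ has a largest element $s\neq 1$. If $s=0$ then $A^+$ is the three-element chain. Otherwise $\neg s=0$, and there are two $\neg$-homomorphisms $A^+\to A$ which fix the elements $c\leq s$, send $\top$ to $1$, and send the old top element to $s$ and to $1$ respectively. They are jointly injective, so $A^+$ satisfies $\Lambda$ by Lemma \ref{lem:basic}(ii).

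Define $h_x:H\to B^+$ by sending the members of $x$ to $\top$ and any other $c$ to its class $[c]$ in $B$. Since $x$ is prime and contained in $x'$, this is a homomorphism of bounded lattices. If $[c]=0$, the regular element $\neg c$ belongs to $x'$ and hence to $x$, so $h_x(\neg c)=\top=\neg h_x(c)$. If $[c]\neq 0$ then $h_x(\neg c)=[\neg c]=\neg h_x(c)$. Thus the $h_x$ form a jointly injective family of $\neg$-homomorphisms, and Lemma \ref{lem:basic}(ii) applies again.
\end{proof}

\subsection{Approximating an algebra by a space}

The labelling procedure in the next proof adapts the technique, based on extension properties of Kripke models, which Rybakov \cite{Ry} and Ghilardi \cite{Gh} developed for admissible rules and unification. See \cite{Je} for its version with parameters.

\begin{proposition}\label{prop:approx}
Let $\Lambda\neq\CPC$ be a $\neg$-Horn logic and let $B$ be a finitely generated $\Lambda$-algebra. Then there are a space $Y$ satisfying $\Lambda$, an elementary extension $H$ of $B$, and a Heyting homomorphism $\Op(Y)\to H$ whose image contains $B$.
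\end{proposition}

\begin{proof}
Let $a_1,\dots,a_n$ generate $B$. We prove the following assertion by induction on $k$; for large $k$ it gives the proposition.
\begin{quote}
There are a space $Y$ which satisfies $\Lambda$ and has finitely many regular open sets, open sets $p_1,\dots,p_n$ of $Y$, an elementary extension $H$ of $B$, and a Heyting homomorphism $\rho$ from $\Op(Y)$ to the algebra $\dn u_k$ of $H$, such that $\rho(p_i)=a_i\wedge u_k$ for all $i$.
\end{quote}
For $k=0$ take $Y=\emptyset$. Suppose that $Y'$, $p'_i$, $H$ and $\rho'$ have been found for $k-1$. Working in $\Spec H$, write $X=u_k$, $U=u_{k-1}$ and $Z=Z_k$.

\medskip\noindent\emph{Step 1: the space.}
Let $Y_0$ be obtained from $Y'$ by attaching each $z\in Z$ along the filter $F_z=\rho'^{-1}(G_z)$. By (S2), the algebra of germs at $z$ embeds in $H/z$. Hence $Y_0$ satisfies $\Lambda$. The sets $p_i^0=p_i'\cup(Z\cap a_i)$ are open in $Y_0$.

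A point $z\in Z$ is in the closure of $Y'$ unless $\emptyset\in F_z$, in which case it is isolated in $Y_0$ and maximal in $\Spec H$. There are finitely many such points, since a maximal filter is determined by its regular elements. Now a space has the same algebra of regular open sets as any of its dense open subspaces. So $Y_0$ has finitely many regular open sets.

Given $Y_m$ and open sets $p_i^m$, call a pair $(v,I)$, with $v\in\Op(Y_m)$ and $I\subseteq\{1,\dots,n\}$, \emph{admissible} if
\begin{itemize}
\item[(A1)] $v\subseteq p_i^m$ for all $i\in I$, and
\item[(A2)] there is $y\in v$ such that every regular open set of $Y_m$ containing $y$ contains $v$.
\end{itemize}
Form $Y_{m+1}$ by attaching, for each admissible pair, a new point $(v,I)$ along the principal filter generated by $v$. Let $p_i^{m+1}$ be the open set consisting of $p_i^m$ and the new points $(v,I)$ with $i\in I$. Let $Y=\bigcup_m Y_m$, with the colimit topology, and let $p_i=\bigcup_m p_i^m$. Each $Y_m$ is open in $Y$, and is dense because the sets $v$ are non-empty. In particular $Y$ has finitely many regular open sets.

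Let $(v,I)$ be a new point and let $y$ be as in (A2). Every open set containing $(v,I)$ contains $y$. Conversely, a regular open set of $Y$ containing $y$ contains $v$; it then contains $(v,I)$, because $v$ is dense in the open set $v\cup\{(v,I)\}$. By induction on $m$, the neighbourhood filter of any point of $Y$ is contained in that of a point of $Y_0$ lying in the same regular open sets. So $Y$ satisfies $\Lambda$ by Lemma \ref{lem:local}.

\medskip\noindent\emph{Step 2: reduction to a labelling problem.}
Add to the elementary diagram of $H$ a constant $\rho(w)$ for each $w\in\Op(Y)$, with sentences saying that $\rho$ is a Heyting homomorphism to $\dn u_k$ and that $\rho(p_i)=a_i\wedge u_k$. By the compactness theorem it suffices to satisfy any finite set of these sentences in $H$. Combining finitely many equations into one, we are reduced to the following task. We are given open sets $q_1,\dots,q_r$ of $Y$ and a formula $\theta$ with $\theta(\vec p,\vec q)=1$ in $\Op(Y)$. We must find $b_1,\dots,b_r\leq u_k$ in $H$ such that
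\[
\theta(a_1\wedge u_k,\dots,a_n\wedge u_k,b_1,\dots,b_r)
\]
is the top element when computed in $\dn u_k$. We may assume that every regular open set of $Y$ is among the $q_j$.

We use $p_i$ and $q_j$ also as names of distinct variables, and write $\den\phi$ for the value in $\Op(Y)$ of a formula $\phi$ in these variables; $\neg\phi$ is read as $\phi\imp\bot$. Let $\Sigma$ be a finite set of formulae, closed under subformulae, which contains $\theta$, all the variables and all the formulae $\neg\neg q_j\imp q_j$. The \emph{type} of $y\in Y$ is $\{\phi\in\Sigma\mid y\in\den\phi\}$.

Let $V\subseteq X$ be a clopen upper set. A choice of clopen upper sets $b_j\subseteq V$ makes $V$ a Kripke model, with $p_i$ interpreted by $a_i\cap V$ and $q_j$ by $b_j$. The type of a point of $V$ is the set of formulae of $\Sigma$ that it forces. We call the choice a \emph{labelling} of $V$ if every point of $V$ has the type of some point of $Y$. Since $\theta$ belongs to the type of every point of $Y$, it suffices to find a labelling of $X$.

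The sets $\rho'(q_j\cap Y')$ form a labelling of $U$. Indeed, if $t\subseteq\Sigma$ is not the type of a point of $Y$, the formula $\bigwedge t\imp\bigvee(\Sigma\setminus t)$ has value $1$ in $\Op(Y)$. Applying the Heyting homomorphism $w\mapsto\rho'(w\cap Y')$, we see that it is forced throughout $U$. So no point of $U$ has type $t$.

\medskip\noindent\emph{Step 3: extending a labelling.}
The \emph{profile} of a point $y\in Y$ is the pair $(\Gamma,I)$, where
\[
\Gamma=\{\phi\in\Sigma\mid\den\phi\cup\{y\}\text{ is a neighbourhood of }y\},\qquad I=\{i\mid y\in p_i\}.
\]
If $V$ is labelled, the profile of $x\in X\setminus V$ relative to $V$ is the pair $(\Gamma,I)$, where
\[
\Gamma=\{\phi\in\Sigma\mid\phi\text{ is forced throughout }\up x\cap V\},\qquad I=\{i\mid x\text{ lies in }a_i\}.
\]
Both components increase with $x$. They are also locally constant, because $\phi\in\Gamma$ if and only if $x$ lies in $V\imp V_\phi$, where $V_\phi$ is the clopen upper set of points of $V$ forcing $\phi$.

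For each pair $\pi=(\Gamma,I)$ which is the profile of a point of $Y$, choose such a point $y_\pi$ and put
\[
N_\pi=\{x\in X\setminus V\mid\text{every point of }\up x\setminus V\text{ has profile }\pi\}.
\]
These sets are pairwise disjoint, and they are clopen since downward closures of clopen sets are clopen. If $x\in N_\pi$ then $\up x\setminus V\subseteq N_\pi$. So $V^\sharp=V\cup\bigcup_\pi N_\pi$ is a clopen upper set. Enlarge $b_j$ by adding those $N_\pi$ for which $y_\pi\in q_j$. The result is still an upper set, since $y_\pi\in q_j$ implies $q_j\in\Gamma$.

We claim that each $x\in N_\pi$ has the type of $y_\pi$. We argue by induction on formulae; only implication needs comment. By the inductive hypothesis, applied to all the points of $\up x\setminus V$, the point $x$ forces $\phi\imp\psi$ if and only if
\[
(\phi\imp\psi)\in\Gamma,\quad\text{and}\quad y_\pi\in\den\phi\text{ implies }y_\pi\in\den\psi .
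\]
These two conditions hold if and only if $y_\pi$ has an open neighbourhood $w$ with $w\cap\den\phi\subseteq\den\psi$, that is, if and only if $y_\pi\in\den{\phi\imp\psi}$. The labelling of $V$ has thus been extended to $V^\sharp$.

\medskip\noindent\emph{Step 4: the extensions exhaust $X$.}
Let $z\in Z$. A formula $\phi\in\Sigma$ is forced throughout $\up z\cap U$ if and only if $\den\phi\cap Y'\in F_z$, that is, if and only if $\den\phi\cup\{z\}$ is a neighbourhood of $z$ in $Y$. So the profile of $z$ relative to $U$ equals its profile as a point of $Y$. Since $\up z\setminus U=\{z\}$, it follows that $Z\subseteq U^\sharp$.

Now let $V\supseteq U\cup Z$ be labelled, and let $x\in X\setminus V$ have profile $(\Gamma,I)$. We show that this is the profile of a point of $Y$. Choose $m$ so that all the types of points of $Y$ occur in $Y_m$, and put $v=Y_m\cap\den{\bigwedge\Gamma}$. The type of any point of $\up x\cap V$ contains $\Gamma$, so it occurs in $v$. Therefore
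\begin{equation}\label{eq:gamma}
\Gamma=\{\phi\in\Sigma\mid v\subseteq\den\phi\}.
\end{equation}
If $i\in I$ then $p_i\in\Gamma$, so $(v,I)$ satisfies (A1). By (S1) there is $z\in Z$ above $x$ which lies in the same regular elements of $H$ as $x$. Let $y\in v$ have the type that $z$ has in the Kripke model $V$. A regular open set of $Y_m$ containing $y$ has the form $q_j\cap Y_m$ with $q_j$ regular in $Y$. Then $z$ lies in $b_j$, so $x$ lies in $\neg\neg b_j$. Every point of $\up x\cap V$ therefore forces $\neg\neg q_j$. It also forces $\neg\neg q_j\imp q_j$, since this formula belongs to the type of every point of $Y$. Hence $q_j\in\Gamma$ and $v\subseteq q_j$, which proves (A2). So $(v,I)$ is a new point of $Y_{m+1}$, and by \eqref{eq:gamma} its profile is $(\Gamma,I)$.

For such a $V\neq X$, let $\mu(V)$ be the maximum of $|\Gamma|+|I|$ over the profiles of the points of $X\setminus V$. If the maximum is attained at $x$, the profile is constant on $\up x\setminus V$ by monotonicity, so $x\in V^\sharp$ by the previous paragraph. The profile of a point relative to $V^\sharp$ is contained in its profile relative to $V$. Hence either $V^\sharp=X$ or $\mu(V^\sharp)<\mu(V)$. Starting from $U^\sharp$, we reach a labelling of $X$ after finitely many extensions.
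\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $\Lambda=\CPC$, take the Sierpi\'nski space. Suppose that $\Lambda\neq\CPC$, and let $H$ be a finitely generated $L$-algebra which does not satisfy $\Lambda$. Let $k\geq 1$ be least such that $\dn u_k$ does not satisfy $\Lambda$. Then $H/x$ satisfies $\Lambda$ for every point $x$ of $u_{k-1}$. The regular elements of $\dn u_k$ are the traces of those of $H$. So (S1) and Lemma \ref{lem:local}, applied to $\dn u_k$, show that $H/z$ fails to satisfy $\Lambda$ for some $z\in Z_k$. By (S2) we have $H/z\cong B^+$, where $B$ is a quotient of $\dn u_{k-1}$. Thus $B$ is a finitely generated $\Lambda$-algebra, while $B^+$ satisfies $L$ but not $\Lambda$.

Proposition \ref{prop:approx} gives a space $Y$ satisfying $\Lambda$, an elementary extension $B'$ of $B$, and a Heyting homomorphism $\rho:\Op(Y)\to B'$ whose image $C$ contains $B$. Attach one point to $Y$ along the filter $\rho^{-1}(1)$. The algebra of germs at this point is $C^+$, and
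\[
B^+\subseteq C^+\subseteq B'^+ .
\]
Hence $C^+$ satisfies the same formulae as $B^+$. All the other algebras of germs satisfy $\Lambda$, and therefore $L$. The resulting space satisfies $L$ but not $\Lambda$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Grothendieck toposes}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)}]
Clearly (a) implies (b). Conditions (c) and (d) are equivalent by Corollary \ref{cor:cd}, and (c) implies (a) by Theorem \ref{thm:exist}.

Assume (b). Let $\K$ be the class of spatial frames satisfying $L$, and let $\Lambda=\Lambda(\K)$. By Lemma \ref{lem:diagram} and Proposition \ref{prop:glue}, every finite $\Lambda$-algebra satisfies $L$. So $L\subseteq\Lambda$ by Lemma \ref{lem:basic}(iii). Every space satisfying $L$ satisfies $\Lambda$, by the definition of $\Lambda$. Theorem \ref{thm:rigid} now gives $L=\Lambda$, which is (c).
\end{proof}

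\subsection{Elementary toposes}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
Sufficiency is contained in Theorem \ref{thm:exist}. Conversely, suppose that every elementary topos has a largest dense subtopos satisfying $L$. By part (2), $L$ is axiomatized by $\neg$-Horn formulae $\chi_1,\chi_2,\dots$. Suppose that no finite number of them suffices. By Lemma \ref{lem:basic}(iii) there is, for each $k\geq 1$, a finite space $X_k$ which satisfies $\chi_1,\dots,\chi_k$ but not $L$. Let $X$ be the topological sum of the $X_k$.

Let $\E$ be the reduced power of $\Sh(X)$ modulo the cofinite filter on the set $\mathbb N$ of positive integers. In other words, $\E$ is the filter-quotient (section V.9 of \cite{MM}) of $\Sh(X)^{\mathbb N}$ by the subterminal objects which equal $1$ in almost all coordinates. It is an elementary topos, and the projection $\Sh(X)^{\mathbb N}\to\E$ is logical. Its arrows are sequences of arrows defined for almost all $n$, two sequences being identified if they agree for almost all $n$. The axioms for a topology $j$, the relation $j\leq j'$, and the validity of a given formula in $\Omega_j$ are all equations between arrows built from the topologies and the operations of $\Omega$. So the subtoposes of $\E$ are represented by sequences $(S_n)$ of subtoposes of $\Sh(X)$. Density, inclusion and the validity of a given formula hold for them if and only if they hold for almost all $n$.

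Let $(S_n)$ represent the largest dense subtopos of $\E$ satisfying $L$. Fix $k$, and a formula of $L$ which fails in $X_k$. This formula holds in almost all $S_n$. Since $X_k$ is open in $X$, it follows that $\Sh(X_k)\not\subseteq S_n$ for almost all $n$. For large $n$ we may therefore define $k(n)$ as the largest $k\leq n$ with $\Sh(X_k)\not\subseteq S_n$, and $k(n)$ tends to infinity.

Let $T_n$ be the dense subtopos of $\Sh(X)$ which is the whole of $\Sh(X_{k(n)})$ on the summand $X_{k(n)}$, and the double-negation subtopos on each of the other summands. It satisfies $\chi_1,\dots,\chi_{k(n)}$. Hence $(T_n)$ represents a dense subtopos of $\E$ satisfying $L$. But $T_n\not\subseteq S_n$ for all large $n$, a contradiction.
\end{proof}

\subsection{Hereditary topologies}

The De Morgan topology $m$ has a further property: for $j\leq\neg\neg$, the topos $\sh_j(\E)$ is De Morgan \emph{if and only if} $m\leq j$ \cite{DM}. We now determine the logics which share it.

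A finite poset $P$ will be regarded as a space, whose open sets are the upper sets. Write $\Max(x)$ for the set of maximal points above $x$; the \emph{top width} of $P$ is the largest cardinality of such a set. A point $x$ lies in $\neg c$ if and only if $\Max(x)\cap c=\emptyset$. It follows that, for a monotone map $f$ of finite posets, $f^{-1}$ is a $\neg$-homomorphism if and only if
\begin{equation}\label{eq:max}
f(\Max(x))=\Max(f(x))\quad\text{for all }x
\end{equation}
(see \cite{Pr}). For $n\geq 1$, the logic $\BTW_n$ of bounded top width is axiomatized by Lee's identity \cite{Le}, that is by the $\neg$-formula
\[
\neg\bigwedge_{j=1}^n p_j\ \vee\ \bigvee_{i=1}^n\neg\Bigl(\neg p_i\wedge\bigwedge_{j\neq i}p_j\Bigr).
\]
The $n+1$ conjunctions in it are pairwise incompatible, and the formula holds in a finite poset exactly when the top width is at most $n$. Note that $\BTW_1=\KC$. Let $F_n$ be the poset consisting of a root below $n$ pairwise incomparable points.

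\begin{lemma}\label{lem:fork}
If $F_n$ satisfies a $\neg$-Horn logic $L$, then so does every finite poset of top width at most $n$. Hence $L\subseteq\BTW_n$.
\end{lemma}

\begin{proof}
For each point $x$ of such a poset $P$, choose a map $F_n\to P$ sending the root to $x$ and the other points onto $\Max(x)$. These maps satisfy \eqref{eq:max} and are jointly surjective. Now apply Lemma \ref{lem:basic}(ii) to $L$, and Lemma \ref{lem:basic}(iii) to $\BTW_n$.
\end{proof}

\begin{theorem}\label{thm:hered}
For an intermediate logic $L$ the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] every elementary topos $\E$ has a topology $l\leq\neg\neg$ such that, for all $j\leq\neg\neg$, $\sh_j(\E)$ satisfies $L$ if and only if $l\leq j$;
\item[\textup{(ii)}] every topos of sheaves on a topological space has such a topology;
\item[\textup{(iii)}] $L$ is $\IPC$, $\CPC$, or $\BTW_n$ for some $n\geq 1$.
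\end{itemize}
\end{theorem}

\begin{proof}
Each logic in (iii) is axiomatized by one formula $\chi$ of the form \eqref{eq:horn} with $r=0$. In this case the condition $C_\chi(j)$ in the proof of Theorem \ref{thm:exist} is preserved when $j$ is enlarged, so (iii) implies (i) (this direction is essentially contained in \cite{TIL}). Clearly (i) implies (ii).

Assume (ii), and that $L\neq\CPC$. Then $L$ is $\neg$-Horn by Theorem \ref{thm:main}, $F_1$ satisfies $L$, and a dense subspace of a space satisfying $L$ again satisfies $L$. If $x$ is a point of a finite poset with $|\Max(x)|=n\geq 2$, then $F_n\cong\{x\}\cup\Max(x)$ is dense in the open set $\up x$. Together with Lemma \ref{lem:fork}, this shows that a finite poset of top width $n\geq1$ satisfies $L$ if and only if $F_n$ does, and that the set of such $n$ is an initial segment of the positive integers. So $L$ has the same finite models as $\IPC$ or as some $\BTW_n$. We conclude by Lemma \ref{lem:basic}(iii).
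\end{proof}

\subsection{Axiomatizations}

Let $\T$ be a geometric theory. The subtoposes of its classifying topos correspond, reversing the order, to the deductively closed geometric extensions of $\T$ over the same signature, each extension being classified by the corresponding subtopos (Theorem 3.6 of \cite{LT}). Let $H_\T(\vec x)$ be the frame of geometric formulae in the context $\vec x$, taken up to $\T$-provable equivalence. The classifying topos of $\T$ satisfies $L$ if and only if all the $H_\T(\vec x)$ do (section 2 of \cite{TIL}). Given a $\neg$-formula $\alpha$ and geometric formulae $\vec\phi$ in the context $\vec x$, let $\alpha^\T(\vec\phi)$ be a geometric formula representing the value of $\alpha$ at $\vec\phi$ in $H_\T(\vec x)$. The next result extends the axiomatizations of the DeMorganization and of the Booleanization given in \cite{DM}.

\begin{theorem}
Let $L$ be axiomatized by a set $S$ of $\neg$-Horn formulae. The largest dense subtopos satisfying $L$ of the classifying topos of $\T$ classifies the least deductively closed extension $\T_L$ of $\T$ which is closed under the rules
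\[
\frac{\psi\wedge\alpha_1^\T(\vec\phi)\vdash_{\vec x}\beta_1^\T(\vec\phi)\qquad\cdots\qquad\psi\wedge\alpha_r^\T(\vec\phi)\vdash_{\vec x}\beta_r^\T(\vec\phi)}{\psi\vdash_{\vec x}\beta^\T(\vec\phi)}
\]
where \eqref{eq:horn} ranges over $S$, and $\psi$, $\vec\phi$ range over geometric formulae in a context $\vec x$.
\end{theorem}

\begin{proof}
If an extension $\T'$ corresponds to a dense subtopos, the surjections $H_\T(\vec x)\to H_{\T'}(\vec x)$ are $\neg$-homomorphisms. By \eqref{eq:quasi}, this subtopos then satisfies $L$ if and only if $\T'$ is closed under the rules. So the subtopos corresponding to $\T_L$ contains every dense subtopos satisfying $L$. In particular it contains the double-negation subtopos. It is therefore dense, and hence satisfies $L$.
\end{proof}

\section{Examples}\label{sec:ex}

We first show that many familiar logics admit no analogue of the De Morgan topology.

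\begin{proposition}
A $\neg$-Horn logic other than $\CPC$ and $\KC$ is contained in $\BTW_2$. In particular:

\noindent\textup{(i)} the only $\neg$-Horn logics axiomatized by formulae in one variable are $\IPC$, $\KC$ and $\CPC$;

\noindent\textup{(ii)} the only $\neg$-Horn logics which contain the Kreisel--Putnam axiom
\[
(\neg p\imp q_1\vee q_2)\imp(\neg p\imp q_1)\vee(\neg p\imp q_2)
\]
are $\KC$ and $\CPC$.
\end{proposition}

\begin{proof}
Let $L\neq\CPC$ be $\neg$-Horn. Then $F_1$ satisfies $L$, so $L\subseteq\KC$ by Lemma \ref{lem:fork}. If $L\neq\KC$, some $L$-algebra has an element $c$ with $\neg c\vee\neg\neg c\neq 1$. The $\neg$-subalgebra $\{0,\neg c,\neg\neg c,\neg c\vee\neg\neg c,1\}$ is isomorphic to $\Op(F_2)$, so $L\subseteq\BTW_2$ by the same lemma.

(i) A formula in one variable which is not in $\IPC$ fails in a finite Heyting algebra generated by one element. Such an algebra has at most four regular elements, so its dual poset has at most two maximal points. The formula is therefore not in $\BTW_2$.

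(ii) Consider the poset with a root and four further points $a,b_1,b_2,c$, among which the only strict relations are $b_1<c$ and $b_2<c$. It has top width $2$, and the axiom fails at the root for $p=\{a\}$ and $q_i=\{b_i,c\}$.
\end{proof}

So for each of the logics of G\"odel--Dummett, Kreisel--Putnam, Medvedev and Scott there is a space $X$ such that $\Sh(X)$ has no largest dense subtopos satisfying it.

The situation changes if the Kreisel--Putnam axiom is restricted to negated formulae. For $k\geq 2$, let $\ND_k$ be the logic axiomatized by
\[
\nu_k:\qquad\Bigl(\neg p\imp\bigvee_{i=1}^k\neg q_i\Bigr)\imp\bigvee_{i=1}^k(\neg p\imp\neg q_i),
\]
and let $\ND$ be the union of this increasing chain of logics. These logics are due to Maksimova \cite{Ma}.

\begin{proposition}
Every elementary topos has a largest dense subtopos satisfying $\ND_k$. Every Grothendieck topos has a largest dense subtopos satisfying $\ND$, but some elementary topos does not.
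\end{proposition}

\begin{proof}
Since $\neg p\imp\neg q_i$ is equivalent to $\neg(\neg p\wedge q_i)$, each $\nu_k$ is equivalent to a $\neg$-Horn formula. By Theorem \ref{thm:main} it remains to check that $\ND$ is not finitely axiomatizable. For this it is enough that $\nu_{k+1}\notin\ND_k$ for all $k$.

Let $P$ consist of the set $D=\{1,\dots,k+2\}$ and its non-empty subsets with at most $k$ elements, ordered by reverse inclusion. The regular open sets of $P$ are the sets $R(T)=\{x\in P\mid x\subseteq T\}$ for $T\subseteq D$. If $x$ lies in none of the sets $R(T)\imp R(T_i)$ for $1\leq i\leq k$, choose $t_i\in(x\cap T)\setminus T_i$. The point $\{t_1,\dots,t_k\}$ shows that $x$ does not lie in $R(T)\imp\bigvee_i R(T_i)$. So $P$ satisfies $\nu_k$. On the other hand $\nu_{k+1}$ fails at $D$, for $T=\{1,\dots,k+1\}$ and $T_i=T\setminus\{i\}$.
\end{proof}

Only countably many logics fall under part (1) of Theorem \ref{thm:main}. We finish by counting those which fall under part (2). The corresponding count for quasivarieties of pseudocomplemented distributive lattices is due to Adams \cite{Ad} and Wro\'nski \cite{Wr}. The antichain of graphs used below (complete graphs with a perfect matching removed) appears in the work of Huczynska and Ru\v{s}kuc \cite{HR}.

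\begin{proposition}
There are $2^{\aleph_0}$ intermediate logics $L$ such that every Grothendieck topos has a largest dense subtopos satisfying $L$.
\end{proposition}

\begin{proof}
For $n\geq 2$ let $D_n=\{\pm1,\dots,\pm n\}$. Let $Q_n$ consist of $D_n$ and its subsets $\{i,j\}$ with $j\neq-i$ (singletons included), ordered by reverse inclusion. For a non-empty set $S$ of integers $n\geq 2$, let $\K_S$ be the class of algebras $\Op(W)$, where $W$ is a finite sum of open subsets of posets $Q_n$ with $n\in S$. It suffices to prove that $Q_m$ satisfies the $\neg$-Horn logic $\Lambda(\K_S)$ only if $m\in S$, for then these logics are pairwise distinct.

Suppose that $Q_m$ satisfies $\Lambda(\K_S)$. By Lemma \ref{lem:diagram} there is a monotone surjection from such a sum $W$ onto $Q_m$ which satisfies \eqref{eq:max}. A point sent to $D_m$ lies below at least four maximal points, so it is the root of a summand $Q_n$ with $n\in S$. On the maximal points of this summand we obtain a surjection $f:D_n\to D_m$. Applying \eqref{eq:max} to the points $\{i,j\}$, we see that $j\neq-i$ implies $f(j)\neq-f(i)$. Suppose that $f(i)=f(i')$, and choose $j$ with $f(j)=-f(i)$. Then $i=-j=i'$. So $f$ is a bijection, and $m=n\in S$.
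\end{proof}

\end{document}
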